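\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Products of algebraic integer conjugates]{Short proofs of two theorems on products of algebraic integer conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix integers $d>k\geq 1$, and consider the non-negative exponents $c_1,\ldots,c_k$ for which $|\alpha_0||\alpha_1|^{c_1}\cdots|\alpha_k|^{c_k}\geq 1$ whenever $\alpha_0,\ldots,\alpha_{d-1}$ are the conjugates of an algebraic integer of degree $d$, listed by decreasing modulus. Albayrak, Ghosh, Knapp, and Nguyen showed that these exponents form a polytope with $2^k$ explicit vertices. For $d>3k$, and excluding roots of unity, they also showed that the product exceeds $1$ by at least a constant times a negative power of the height. We give short proofs of both theorems. Our argument also lowers the exponent of the height from $O(d^3)$ to $O(d^2)$ in general, and from $O(d^2)$ to $O(d)$ when $d\geq 4k$.
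\end{abstract}

\maketitle

\section{Introduction}

A theorem of Bugeaud and Nguyen \cite[Theorem~1.1]{BN} limits how well an algebraic number of degree $d$ can be approximated by fractions whose denominators belong to a linear recurrence sequence. The exponent in that theorem comes from an inequality between the two largest conjugates of an algebraic integer. This led Albayrak, Ghosh, Knapp, and Nguyen \cite{AGKN} to determine all inequalities of the same shape among the $k+1$ largest conjugates. We keep their notation.

\begin{notation}
Let $\alpha$ be an algebraic integer of degree $d\geq 2$. Its conjugates $\alpha_0,\ldots,\alpha_{d-1}\in\C$ are always ordered so that $|\alpha_0|\geq\cdots\geq|\alpha_{d-1}|$. We write $\Nm(\alpha)$ for their product and $H$ for the largest modulus of a coefficient of the minimal polynomial of $\alpha$. For $\bc=(c_1,\ldots,c_k)\in\R_{\geq0}^k$ with $k<d$, put
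\[
P_{\bc}(\alpha)=|\alpha_0||\alpha_1|^{c_1}\cdots|\alpha_k|^{c_k}.
\]
Constants implied by $\gg_d$ are positive and depend on $d$ alone.
\end{notation}

\begin{definition}
For integers $d>k\geq 1$, set
\[
E_{k,d}=\{\bc\in\R_{\geq 0}^k:\ P_{\bc}(\alpha)\geq 1\text{ for all algebraic integers $\alpha$ of degree $d$}\}.
\]
\end{definition}

The purpose of this paper is to give simpler proofs of the two main results of \cite{AGKN}. The first is \cite[Theorem~1.4]{AGKN}.

\begin{theorem}\label{thm:shape}
Let $d>k\geq 1$. Given $J=\{j_1<\cdots<j_n\}\subseteq\{1,\ldots,k\}$, put $j_{n+1}=d$, and let $\bv_J\in\R^k$ be the point whose $j_\ell$-th coordinate is $(j_{\ell+1}-j_\ell)/j_1$ for $1\leq\ell\leq n$ and whose other coordinates vanish. Then $E_{k,d}$ is a polytope, and its vertices are precisely the $2^k$ points $\bv_J$.
\end{theorem}

The second concerns the distance from $P_{\bc}(\alpha)$ to $1$. We prove it in the following stronger form.

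\begin{theorem}\label{thm:quant}
Let $k\geq 1$ and $d>3k$, and put
\[
\mu=\left\lceil\frac{\lceil d/3\rceil-k}{2}\right\rceil,\qquad
\mathcal{F}=\frac{2(d-1)(d-2)}{\mu}\,\max\left\{1,\frac{d-3}{d-k}\right\}.
\]
Then there is $C=C(d)>0$ such that
\[
P_{\bc}(\alpha)>1+CH^{-\mathcal{F}+2/d}
\]
for all $\bc\in E_{k,d}$ and all algebraic integers $\alpha$ of degree $d$ other than roots of unity.
\end{theorem}

\begin{remark}
In \cite[Theorem~1.6]{AGKN}, the same statement appears with the exponent $-\mathcal{E}+1/(k(d-1))$, where
\[
\mathcal{E}=\max\left\{2(d-1)(d-2),\ \frac{(d-1)(d-2)(d-3)}{2\mu}\right\}.
\]
If $k\leq 3$, then $\mathcal{F}$ is at most the first term of this maximum. If $k>3$, then $d-k>4$ and $\mathcal{F}$ is at most the second. Since also $2/d\geq 1/(k(d-1))$, Theorem~\ref{thm:quant} contains that result for every $d>3k$. The hypothesis $d>3k$ is sharp by \cite[Remark~1.8]{AGKN}.
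\end{remark}

\begin{remark}
From $d-k>2d/3$ and $\mu\geq\max\{1,(d-3k)/6\}$, we get
\[
\mathcal{F}<\min\left\{3d^2,\ \frac{18d^2}{d-3k}\right\}.
\]
In particular, $\mathcal{F}<72d$ when $d\geq 4k$. By comparison, $\mathcal{E}$ is always at least $2(d-1)(d-2)$, and it is asymptotic to $d^3/2$ when $d=3k+1$.
\end{remark}

The only earlier proofs that we know of are those in \cite{AGKN}. There, Theorem~\ref{thm:shape} is deduced from Hilbert's irreducibility theorem, Rouch\'e's theorem, and an inductive enumeration of vertices. We instead pass to the normalized partial sums of the $c_i$. In these coordinates, a single identity governs both theorems and the vertices can be read off directly. We keep from \cite{AGKN} the idea of testing the inequality on trinomials, which we alter so that Eisenstein's criterion applies, and the observation that the defining inequalities come in pairs that cannot both be equalities.

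For the second theorem, we follow \cite{AGKN} in reducing to the gap between $|\alpha_k|$ and $|\alpha_{d-1}|$, in counting the complex-conjugate pairs in between, and in gaining a little from the smallness of $|\alpha_{d-1}|$. In \cite{AGKN}, the gap is estimated through the absolute root separation theorem of Bugeaud, Dujella, Fang, Pejkovi\'c, and Salvy \cite{BDFPS}, parts of its proof, and an analysis of the coefficients and higher derivatives of an auxiliary polynomial. We replace all of this with one Liouville-type inequality. We multiply together the non-zero numbers $\alpha_i\alpha_j-\alpha_s\alpha_t$, which are the differences used in \cite{BDFPS}, and observe that a small gap makes \emph{many} factors of this non-zero integer small at once. The number of such factors is controlled by Lemma~\ref{lem:circle}, which extends \cite[Lemma~4.1]{AGKN} by a variant of its proof. Units whose conjugates lie on just two circles about $0$ were described earlier by Dubickas and Smyth \cite{DS}. No result of these papers is assumed below.

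Section~\ref{sec:aux} contains the identity, the trinomials, and the Liouville-type inequality. We prove Theorem~\ref{thm:shape} in Section~\ref{sec:shape} and Theorem~\ref{thm:quant} in Section~\ref{sec:quant}.

\section{Auxiliary Results}\label{sec:aux}

\subsection{A Partial Summation Identity}
Given $\bc\in\R_{\geq0}^k$, put $c_0=1$ and $c_i=0$ for $i>k$, and define
\[
S=c_0+\cdots+c_k,\qquad s_j=\frac{d}{S}(c_0+\cdots+c_{j-1})\quad(0\leq j\leq d).
\]
Thus $S\geq 1$, $s_0=0$, and $s_j=d$ for $j>k$. We recover $\bc$ through
\begin{equation}\label{eq:inverse}
c_j=(s_{j+1}-s_j)/s_1.
\end{equation}
The following is Abel summation, written multiplicatively.

\begin{lemma}\label{lem:identity}
Every algebraic integer $\alpha$ of degree $d>k$ satisfies
\begin{equation}\label{eq:identity}
P_{\bc}(\alpha)^{d/S}=|\Nm(\alpha)|\prod_{j=1}^{d-1}\left|\frac{\alpha_{j-1}}{\alpha_j}\right|^{s_j-j}.
\end{equation}
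\end{lemma}

\begin{proof}
Note that $s_j-j$ vanishes for $j=0$ and $j=d$. Hence, for $0\leq i\leq d-1$, the exponent of $|\alpha_i|$ on the right is $1+(s_{i+1}-i-1)-(s_i-i)=dc_i/S$.
\end{proof}

\subsection{A Family of Trinomials}
Each ratio in \eqref{eq:identity} can be made large on its own.

\begin{lemma}\label{lem:trinomial}
Fix $1\leq j<d$. For a positive integer $h$, let $\alpha$ be a root of
\[
x^d-2hx^{d-j}+2.
\]
Then $\alpha$ has degree $d$ and $|\Nm(\alpha)|=2$. As $h\to\infty$, the ratio $|\alpha_{i-1}/\alpha_i|$ tends to infinity for $i=j$ and remains bounded for $i\neq j$.
\end{lemma}

\begin{proof}
The first assertion follows from Eisenstein's criterion at $2$. Every root $z$ satisfies $z^j+2z^{j-d}=2h$. So $|z^j-2h|\leq 2$ if $|z|\geq1$, and $|2z^{j-d}-2h|\leq 1$ if $|z|<1$. Accordingly, as $h\to\infty$,
\[
\log|z|=\frac{\log h}{j}+O(1)\qquad\text{or}\qquad \log|z|=-\frac{\log h}{d-j}+O(1).
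\]
If $m$ roots are of the first kind, then summing over all roots gives
\[
\log 2=\frac{d(m-j)}{j(d-j)}\log h+O(1).
\]
Hence $m=j$ for large $h$. The first estimate then holds for $\alpha_0,\ldots,\alpha_{j-1}$ and the second for $\alpha_j,\ldots,\alpha_{d-1}$, which proves the lemma.
\end{proof}

\subsection{Liouville's Inequality with Many Small Factors}
Let $\alpha$ be an algebraic integer of degree $d\geq 2$. We write $G$ for the Galois group of $\Q(\alpha_0,\ldots,\alpha_{d-1})$ over $\Q$ and
\[
M=\prod_{i=0}^{d-1}\max\{1,|\alpha_i|\}
\]
for the Mahler measure of $\alpha$. We will use two classical facts, for which see \cite[\S\S1.5--1.6]{BG}. The first is Landau's inequality $M\leq\sqrt{d+1}\,H$. The second is that
\begin{equation}\label{eq:kronecker}
M-1\gg_d 1\quad\text{if $\alpha$ is not a root of unity.}
\end{equation}
Indeed, $M>1$ by Kronecker's theorem, and only finitely many algebraic integers of degree $d$ have $M\leq 2$.

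\begin{lemma}\label{lem:liouville}
Let $T$ be a $G$-stable set of quadruples $(x_1,x_2,x_3,x_4)$ of conjugates of $\alpha$, and let $N$ be a positive integer. If at least $N$ members of $T$ satisfy
\begin{equation}\label{eq:small}
0<|x_1x_2-x_3x_4|\leq\Delta,
\end{equation}
then $\Delta\gg_d M^{-4|T|/(dN)}$.
\end{lemma}

\begin{proof}
Multiply $x_1x_2-x_3x_4$ over all members of $T$ for which it is non-zero. The result is a non-zero algebraic integer fixed by $G$, so its modulus is at least $1$. Bound $N$ of the factors by $\Delta$, and each of the others by $2\prod_{i=1}^4\max\{1,|x_i|\}$. The latter quantity is at least $1$ for every member of $T$, so
\[
1\leq\Delta^N\prod_{(x_1,\ldots,x_4)\in T}\Bigl(2\prod_{i=1}^4\max\{1,|x_i|\}\Bigr)=\Delta^N\,2^{|T|}M^{4|T|/d}.
\]
The equality holds because $G$ is transitive on the conjugates, so that each of them occurs $|T|/d$ times in each of the four positions. Take $N$-th roots and use $|T|\leq d^4$.
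\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}\label{sec:shape}

We first describe $E_{k,d}$ in terms of the $s_j$, and then read off its vertices.

\begin{proposition}\label{prop:ineqs}
A point $\bc\in\R_{\geq0}^k$ lies in $E_{k,d}$ if and only if $s_j\geq j$ for $1\leq j\leq k$. In that case, every algebraic integer $\alpha$ of degree $d$ satisfies
\begin{equation}\label{eq:reduction}
P_{\bc}(\alpha)^d\geq|\Nm(\alpha)|\left|\frac{\alpha_k}{\alpha_{d-1}}\right|.
\end{equation}
\end{proposition}

\begin{proof}
If $s_j<j$ for some $j$, then the right-hand side of \eqref{eq:identity} tends to $0$ along the family in Lemma~\ref{lem:trinomial}, so $\bc\notin E_{k,d}$.

Suppose that $s_j\geq j$ for $1\leq j\leq k$. For $k<j<d$, we have $s_j-j=d-j\geq1$. The ratios in \eqref{eq:identity} are all at least $1$, so
\[
P_{\bc}(\alpha)^{d/S}\geq|\Nm(\alpha)|\prod_{j=k+1}^{d-1}\left|\frac{\alpha_{j-1}}{\alpha_j}\right|=|\Nm(\alpha)|\left|\frac{\alpha_k}{\alpha_{d-1}}\right|\geq 1.
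\]
Thus $\bc\in E_{k,d}$, and \eqref{eq:reduction} follows since $S\geq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By Proposition~\ref{prop:ineqs}, $E_{k,d}$ is cut out of $\R^k$ by the $k$ pairs of linear inequalities
\[
d(c_0+\cdots+c_{j-1})\geq jS,\qquad c_j\geq 0\qquad(1\leq j\leq k).
\]
Taking $j=1$ gives $S\leq d$, so $E_{k,d}$ is bounded and hence a polytope. The $j$-th pair says that
\[
j\leq s_j\leq s_{j+1}.
\]
On $E_{k,d}$ we have $s_{j+1}\geq j+1$; for $j=k$, this is because $s_{k+1}=d$. So at most one inequality in each pair can be an equality. At a vertex there are at least $k$ equalities, hence one from each pair. In other words, for some $J\subseteq\{1,\ldots,k\}$,
\begin{equation}\label{eq:tight}
s_j=j\quad(j\in J),\qquad s_j=s_{j+1}\quad(j\in\{1,\ldots,k\}\setminus J).
\end{equation}
Working downwards from $s_{k+1}=d$, we see that \eqref{eq:tight} is equivalent to
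\[
s_j=t_j:=\min\{i\in J\cup\{d\}:\ i\geq j\}\qquad(1\leq j\leq k+1).
\]
By \eqref{eq:inverse}, this gives $c_j=(t_{j+1}-t_j)/t_1$, that is, $\bc=\bv_J$.

Conversely, take any $J$ and let $\bc=\bv_J$. Then $c_0+\cdots+c_{j-1}=t_j/t_1$ and $S=d/t_1$, so $s_j=t_j\geq j$. Thus $\bv_J$ lies in $E_{k,d}$, and it is the only point of $E_{k,d}$ at which the equalities \eqref{eq:tight} hold. It is therefore a vertex. The points $\bv_J$ are distinct because $\bv_J$ has support $J$.
\end{proof}

\begin{remark}
The projective change of variables $y_i=dc_{k+1-i}/S$ turns the inequalities above into $y_i\geq0$ and $y_1+\cdots+y_i\leq d-k+i-1$ for $1\leq i\leq k$. So $E_{k,d}$ is a projective image of the polytope $\Pi_k(d-k,1,\ldots,1)$ of Pitman and Stanley \cite{PS}.
\end{remark}

\section{Proof of Theorem~\ref{thm:quant}}\label{sec:quant}

In view of \eqref{eq:reduction}, the task is to separate $|\alpha_k|$ from $|\alpha_{d-1}|$ when $\alpha$ is a unit.

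\begin{lemma}\label{lem:circle}
Let $\alpha$ be an algebraic unit of degree $d\geq 2$, and let $r\neq 1$. Then at most $2d/3$ conjugates of $\alpha$ have modulus $r$.
\end{lemma}

\begin{proof}
Let $A$ be the set of these conjugates, which we may assume to be non-empty. Then $r^2=x\bar x$ for every $x\in A$, so $r^2$ is a unit. Its norm is $\pm1$ and $r^2\neq1$, so some $\sigma\in G$ satisfies $|\sigma(r^2)|\neq r^2$. For $x\in A$ we have $\sigma(x)\sigma(\bar x)=\sigma(r^2)$, and therefore $\sigma(x)$ and $\sigma(\bar x)$ cannot both lie in $A$. Hence $\sigma$ sends at least half of the elements of $A$ outside $A$, and $|A|/2\leq d-|A|$.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $\alpha$ be an algebraic unit of degree $d>3k$, not a root of unity. Then
\[
\Delta:=|\alpha_k|^2-|\alpha_{d-1}|^2\gg_d M^{-\mathcal{F}}.
\]
\end{proposition}

\begin{proof}
Since $|\Nm(\alpha)|=1$, we have $|\alpha_{d-1}|\leq 1$ and
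\begin{equation}\label{eq:smallest}
M=\prod_{i=0}^{d-1}\max\{1,|\alpha_i|^{-1}\}\leq|\alpha_{d-1}|^{-d}.
\end{equation}
If $|\alpha_k|\geq1$, then $\Delta\geq 1-M^{-2/d}\gg_d1$ by \eqref{eq:kronecker}. So assume that $|\alpha_k|<1$.

Let $X$ be the set of conjugates of modulus at most $|\alpha_k|$. For $x\in X$, let
\[
Y_x=\{y\in X:\ |y|\neq|x|\}.
\]
These sets are stable under complex conjugation. We have $|X|\geq d-k$, so Lemma~\ref{lem:circle} gives
\[
|Y_x|\geq d-k-\lfloor 2d/3\rfloor=\lceil d/3\rceil-k\geq1.
\]
If $Y_x$ has no real element, then $|Y_x|$ is even, and so $|Y_x|\geq2\mu$.

For every $x\in X$ and $y\in Y_x$, the quadruple $(x,\bar x,y,\bar y)$ satisfies \eqref{eq:small}. We apply Lemma~\ref{lem:liouville} to one of the $G$-stable sets
\[
T_4=\{(u,v,w,z)\},\qquad T_3=\{(u,u,w,z)\},\qquad T_2=\{(u,u,w,w)\},
\]
in which different letters run over pairwise distinct conjugates of $\alpha$. Note that $|T_n|=d(d-1)\cdots(d-n+1)$.

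\textbf{Case 1:} $X$ has no real element. All the quadruples $(x,\bar x,y,\bar y)$ above lie in $T_4$, so we may take $N=2\mu(d-k)$. Then
\[
\frac{4|T_4|}{dN}=\frac{2(d-1)(d-2)(d-3)}{\mu(d-k)}\leq\mathcal{F}.
\]

\textbf{Case 2:} Some $x\in X$ is real and $Y_x$ has no real element. The quadruples $(x,x,y,\bar y)$ with $y\in Y_x$ lie in $T_3$, so we may take $N=2\mu$. Then
\[
\frac{4|T_3|}{dN}=\frac{2(d-1)(d-2)}{\mu}\leq\mathcal{F}.
\]

\textbf{Case 3:} Some $x\in X$ and some $y\in Y_x$ are both real. The quadruples $(x,x,y,y)$ and $(y,y,x,x)$ lie in $T_2$, so we may take $N=2$. Since $\mu\leq d-2$,
\[
\frac{4|T_2|}{dN}=2(d-1)\leq\mathcal{F}.
\]

In each case, Lemma~\ref{lem:liouville} yields $\Delta\gg_d M^{-\mathcal{F}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Note that $-\mathcal{F}+2/d<0$. If $\alpha$ is a unit, then \eqref{eq:reduction}, Proposition~\ref{prop:gap}, \eqref{eq:smallest}, and Landau's inequality give
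\[
P_{\bc}(\alpha)^{2d}-1\geq\frac{\Delta}{|\alpha_{d-1}|^2}\gg_d M^{-\mathcal{F}+2/d}\gg_d H^{-\mathcal{F}+2/d}.
\]
If $\alpha$ is not a unit, then \eqref{eq:reduction} gives $P_{\bc}(\alpha)^{2d}-1\geq 3$. So there is $C_1\in(0,1]$, depending only on $d$, such that in both cases
\[
P_{\bc}(\alpha)^{2d}\geq 1+C_1H^{-\mathcal{F}+2/d}.
\]
For $0<t\leq1$, we have $(1+t)^{1/(2d)}\geq 1+\log(1+t)/(2d)>1+t/(4d)$. The theorem follows with $C=C_1/(4d)$.
\end{proof}

\end{document}
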